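\documentclass[journal,twoside]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\usepackage{array,booktabs,tabularx}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\begin{document}
\title{Hyperelliptic MDS Codes of Square-Root Length\\from Weierstrass Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Ma proved that the $\F_r$-points of an odd-degree hyperelliptic curve of genus $g$ support maximum distance separable (MDS) algebraic geometry codes over $\F_{r^2}$, provided that $r$ is odd and $r\geq(2g+2)^2$. We give a short proof of this theorem. Their intersection formula and fixed-point descent in the Jacobian are replaced by the fact that $1,3,\ldots,2g-1$ are Weierstrass gaps at infinity. The defining divisors come from a one-line recursion. The same proof covers every characteristic, every $r>(2g+1)^2$, and every dimension from one to the length.
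\end{abstract}

\section{Introduction}
A Reed--Solomon code \cite{RS} has the largest possible minimum distance because a polynomial of degree less than $k$ has fewer than $k$ roots. Goppa's codes \cite{Goppa} evaluate functions on a curve instead. In genus $g$, a function in a nonspecial Riemann--Roch space of dimension $k$ can have $k+g-1$ zeros, so the root count no longer gives the optimal distance. We refer to \cite[Ch.~2]{Stichtenoth} for the general theory.

A linear code of length $n$, dimension $k$, and minimum distance $d$ over $\F_q$ is called an $[n,k,d]_q$ code. It satisfies the Singleton bound $d\leq n-k+1$, and it is maximum distance separable (MDS) when $d=n-k+1$. For an algebraic geometry code to be MDS, at least $g$ of the $k+g-1$ zeros must always lie outside the evaluation set.

Munuera \cite{Munuera} used divisor classes to bound the length of MDS codes in genera one and two. Chen \cite{Chen} constructed MDS codes in arbitrary genus by counting. Marques, da Silva, and Tafazolian \cite{Marques} gave an MDS criterion for certain hyperelliptic codes in terms of Mumford representatives.

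Hu and Ma \cite[Thm.~1]{HuMa} obtained length about $\sqrt q$ in every fixed genus $g\geq2$. They evaluate at points over $\F_r$ and take the defining divisor over $\F_q$, where $q=r^2$. Its class solves a Lang equation formed from two auxiliary points. The main work is to show that the resulting coset of the subfield Jacobian misses the theta divisor. For this they study functions of degree at most $g$ and prove an intersection formula for the loci $W_d$ of effective classes, extending a genus-two formula used in \cite{AKR}. They apply it twice to pass from $W_d$ to $W_{d-2}$, and conclude by induction.

We show that these steps can be omitted if the Lang equation is formed from one auxiliary point $P$ and the point at infinity $P_0$. Let $\sigma$ be the Frobenius map and $\iota$ the hyperelliptic involution. An effective divisor $A$ of degree $d$ with $\sigma A+P\sim A+P_0$ satisfies
\[
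 \sigma A+\iota A+P\sim(2d+1)P_0.
\]
The odd integers below $2g$ are gaps at $P_0$, and this forces $d\geq g$ (Lemma~\ref{lem:gap}). That inequality gives the minimum distance. It also gives the field of definition and the support of the defining divisor.

The subfield evaluation set, the use of Lang's theorem, and the use of points with $\sigma P=\iota P$ are due to Hu and Ma. The gap argument is modeled on Zarhin's proof that the halves of an affine point of the curve lie outside the theta divisor \cite[Thm.~2.5]{Zarhin}. He uses the divisor $2A+\iota P$ where we use $\sigma A+\iota A+P$; see also \cite[Thm.~2.12]{Zarhin} for a variant with Galois conjugates. The relation $\sigma A+P\sim A+P_0$ and its iteration are familiar from Drinfeld's rank-one shtukas, where $P$ is a generic point. Lemma~\ref{lem:gap} is analogous to Drinfeld's vanishing lemma in that theory \cite{Mumford,Thakur}. Our proof invokes none of these results. Its inputs are the Riemann--Roch theorem, the Hurwitz formula, the Weil bound, and Lang's theorem.

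All curves below are smooth, projective, and geometrically irreducible.

\begin{theorem}
\label{thm:main}
Let $g\geq2$, let $r>(2g+1)^2$ be a prime power, and put $q=r^2$. Let $X/\F_r$ be a curve of genus $g$ with a point $P_0\in X(\F_r)$ and a function $x\in\F_r(X)$ whose pole divisor is $2P_0$. Write $D$ for the sum of all $n$ points of $X(\F_r)$. Then, for each $1\leq k\leq n$, some effective $\F_q$-rational divisor $G$ of degree $k+g-1$ has support disjoint from $D$ and defines an $[n,k,n-k+1]_q$ code $C_{\cL}(D,G)$.
\end{theorem}

This contains \cite[Thm.~1]{HuMa}, which is the case where $r\geq(2g+2)^2$ is odd, $g+1\leq k\leq n-g$, and $X$ is given by
\begin{equation}
 y^2=f(x),\qquad f\in\F_r[x]\text{ square-free},\quad \deg f=2g+1.
 \label{eq:model}
\end{equation}
Indeed, on this curve $x$ has pole divisor $2P_0$, where $P_0$ is the point at infinity. The following consequence includes characteristic two, which was left open in \cite[Sec.~V]{HuMa}.

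\begin{corollary}
\label{cor:length}
Let $g\geq2$, and let $q>(2g+1)^4$ be the square of a prime power. There is an integer $n$ with
\[
 |n-\sqrt q-1|\leq2gq^{1/4}
\]
such that $[n,k,n-k+1]_q$ algebraic geometry codes of genus $g$ exist for all $1\leq k\leq n$.
\end{corollary}

For fixed $g$ and fixed rate in $(0,1)$, the order $\sqrt q$ is optimal by a recent bound of Duan and Han \cite[Thm.~1.1]{DuanHan}. Hu and Ma also prove, independently of their construction, that such codes are not equivalent to generalized Reed--Solomon codes when $\min\{k,n-k\}\geq3g+1$ \cite[Prop.~17]{HuMa}. We do not revisit that separate statement.

Section~\ref{sec:prelim} fixes notation and recalls the standard facts. Section~\ref{sec:construction} proves the degree bound and constructs the divisors. Section~\ref{sec:proofs} supplies the point $P$, completes the proofs, and gives an example. Section~\ref{sec:future} lists two questions. Table~\ref{tab:comparison} compares the two proofs.

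\begin{table}[t]
\caption{Steps in the two proofs.}
\label{tab:comparison}
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\columnwidth}{@{}>{\raggedright\arraybackslash}p{0.22\columnwidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.27\columnwidth}@{}}
\toprule
Step & Hu and Ma \cite{HuMa} & This paper\\
\midrule
Auxiliary points & Two, by the Weil bound & One, by the Weil bound\\
Divisor class & Lang's theorem & Lang's theorem\\
Excluding degree below $g$ & Functions of small degree, intersection formula, fixed-point descent, induction & Gaps at $P_0$\\
Divisor in the class & Counting outside $n$ hyperplanes & $G_{k+1}=\sigma G_k+P$\\
\bottomrule
\end{tabularx}
\end{table}

\section{Preliminaries}
\label{sec:prelim}
\subsection{Divisors and Evaluation Codes}
Let $X$, $P_0$, $x$, and $D$ be as in Theorem~\ref{thm:main}. The lower bound on $r$ is not needed until Lemma~\ref{lem:point}. Points, divisors, functions, and linear equivalence $\sim$ are taken over $\overline{\F}_r$ unless a field is named. For a divisor $A$, let $\cL(A)$ consist of zero and the functions $h$ with $(h)+A\geq0$, and let $\ell(A)$ be its dimension. The Riemann--Roch theorem \cite[Sec.~1.5]{Stichtenoth} gives
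\begin{equation}
 \ell(A)\geq\deg A+1-g,
 \label{eq:RR}
\end{equation}
with equality if $\deg A\geq2g-1$.

The $r$-power Frobenius $\sigma$ permutes the points of $X$. It acts on divisors and preserves degree, effectivity, and linear equivalence. A point or divisor is $\F_r$-rational if $\sigma$ fixes it, and $\F_q$-rational if $\sigma^2$ fixes it.

If $G$ is $\F_q$-rational, then $\cL(G)\cap\F_q(X)$ has dimension $\ell(G)$ over $\F_q$ \cite[Thm.~3.6.3]{Stichtenoth}. If, in addition, $\supp G$ contains no point of $X(\F_r)$, the associated code is
\[
 C_{\cL}(D,G)=\bigl\{(h(R))_{R\in X(\F_r)}:h\in\cL(G)\cap\F_q(X)\bigr\}.
\]

We use Lang's theorem \cite{Lang} in the following form: \emph{every divisor of degree zero is linearly equivalent to $\sigma B-B$ for some divisor $B$ of degree zero.} It holds because the endomorphism $\sigma-1$ of the Jacobian $J$ has the finite kernel $J(\F_r)$ and is therefore surjective.

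\subsection{The Involution and the Gaps at Infinity}
The map $x:X\to\mathbb P^1$ has degree two, and it is separable because $g>0$. By the Hurwitz formula, it has at most $2g+2$ branch points. Let $\iota$ be its involution. Then $\iota P_0=P_0$, and the fiber through a point $R$ is $R+\iota R\sim2P_0$. Summing over the points of a divisor $A$ gives
\begin{equation}
 A+\iota A\sim2(\deg A)P_0.
 \label{eq:fiber}
\end{equation}

Equality holds in \eqref{eq:RR} for $(2g-1)P_0$, so $\cL((2g-1)P_0)$ has dimension $g$. Hence $1,x,\ldots,x^{g-1}$ is a basis, and every nonzero function in this space has even order at $P_0$. Thus
\begin{equation}
 \text{no function has pole divisor $(2d+1)P_0$ with $0\leq d<g$.}
 \label{eq:gaps}
\end{equation}

\section{Admissible Divisors and the Recursive Construction}
\label{sec:construction}
In this section, $P$ is a point of $X$ such that
\begin{equation}
 \sigma P\neq P,\qquad \sigma^2P=P,\qquad P+\sigma P\sim2P_0.
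 \label{eq:P}
\end{equation}
Lemma~\ref{lem:point} will provide one. On the curve \eqref{eq:model}, one can take $P=(a,\sqrt{f(a)})$ for any $a\in\F_r$ such that $f(a)$ is a nonsquare in $\F_r$.

\subsection{A Lower Bound for the Degree}
\begin{definition}
A divisor $A$ is \emph{admissible} if
\begin{equation}
 \sigma A+P\sim A+P_0.
 \label{eq:admissible}
\end{equation}
\end{definition}

This condition depends only on the class of $\sigma A-A$. It is therefore preserved by linear equivalence and by adding or subtracting points of $X(\F_r)$. We use both facts freely.

\begin{lemma}
\label{lem:gap}
Every effective admissible divisor has degree at least $g$.
\end{lemma}

\begin{proof}
Let $A$ be effective and admissible. After removing $P_0$ from $A$ as often as it occurs, we may assume that $P_0\notin\supp A$. Put $d=\deg A$. Adding $\iota A$ to both sides of \eqref{eq:admissible} and using \eqref{eq:fiber}, we obtain
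\[
 \sigma A+\iota A+P\sim(2d+1)P_0.
\]
The left side is effective. It does not contain $P_0$, since $\sigma$ and $\iota$ fix $P_0$ and $P\neq P_0$. Hence some function has pole divisor exactly $(2d+1)P_0$, and \eqref{eq:gaps} gives $d\geq g$.
\end{proof}

\begin{corollary}
\label{cor:mds}
Let $1\leq k\leq n$, and let $G$ be an admissible $\F_q$-rational divisor of degree $k+g-1$ whose support avoids $X(\F_r)$. Then $C_{\cL}(D,G)$ is an $[n,k,n-k+1]_q$ code.
\end{corollary}

\begin{proof}
Let $0\neq h\in\cL(G)$, and let $Z$ be the sum of the points of $X(\F_r)$ at which $h$ vanishes. The divisor $(h)+G-Z$ is effective and admissible, of degree $k+g-1-\deg Z$. Lemma~\ref{lem:gap} gives $\deg Z\leq k-1<n$. Thus evaluation is injective, and the minimum distance is at least $n-k+1$. The dimension is $\ell(G)\geq k$ by \eqref{eq:RR}. The Singleton bound forces equality in both estimates.
\end{proof}

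\subsection{Construction of the Defining Divisors}
We first find a divisor of the least degree allowed by Lemma~\ref{lem:gap}, and then raise its degree one step at a time.

\begin{proposition}
\label{prop:divisors}
For every $k\geq1$, there is an effective admissible $\F_q$-rational divisor $G_k$ of degree $k+g-1$ whose support avoids $X(\F_r)$.
\end{proposition}

\begin{proof}
Lang's theorem gives a divisor $B$ of degree zero with $\sigma B-B\sim P_0-P$, so $B$ is admissible. By \eqref{eq:RR}, there is an effective divisor $G_1\sim B+gP_0$. It is admissible of degree $g$.

For $R\in X(\F_r)$, the divisor $G_1-R$ is admissible of degree $g-1$, so Lemma~\ref{lem:gap} gives $\ell(G_1-R)=0$. In particular, $R\notin\supp G_1$. Also $\ell(G_1)\leq\ell(G_1-P_0)+1=1$, so $G_1$ is the only effective divisor in its class. Applying \eqref{eq:admissible} twice gives
\[
 \sigma^2G_1+\sigma P+P\sim\sigma G_1+P+P_0\sim G_1+2P_0.
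\]
By \eqref{eq:P}, this means $\sigma^2G_1\sim G_1$. Uniqueness now gives $\sigma^2G_1=G_1$, so $G_1$ is $\F_q$-rational.

Given $G_k$, define
\[
 G_{k+1}=\sigma G_k+P.
\]
Both summands are effective and $\F_q$-rational, and both avoid $X(\F_r)$. Relation \eqref{eq:admissible} for $G_k$ reads $G_{k+1}\sim G_k+P_0$. Hence $G_{k+1}$ is admissible of degree $k+g$.
\end{proof}

\section{Proofs of the Main Results}
\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:main}}
It remains to find $P$. We use the Weil bound \cite[Thm.~5.2.3]{Stichtenoth},
\begin{equation}
 |n-r-1|\leq2g\sqrt r.
 \label{eq:weil}
\end{equation}
The count below is essentially the one in \cite[Lem.~15]{HuMa} and \cite[Sec.~4.2]{AKR}.

\begin{lemma}
\label{lem:point}
If $r>(2g+1)^2$, then some point $P$ satisfies \eqref{eq:P}.
\end{lemma}

\begin{proof}
At most $2g+2$ fibers of $x$ consist of a single point. Hence at least $2(r+1)-(2g+2)=2r-2g$ points of $X$ lie above $\mathbb P^1(\F_r)$. By \eqref{eq:weil},
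\[
 2r-2g-n\geq(\sqrt r+1)(\sqrt r-2g-1)>0.
\]
So one of these points, say $P$, is not fixed by $\sigma$. Its fiber $P+\iota P$ is stable under $\sigma$, which must therefore exchange $P$ and $\iota P$. Together with \eqref{eq:fiber}, this gives \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $P$ by Lemma~\ref{lem:point}, take $G=G_k$ from Proposition~\ref{prop:divisors}, and apply Corollary~\ref{cor:mds}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:length}}
\begin{proof}[Proof of Corollary~\ref{cor:length}]
Put $r=\sqrt q$. For odd $r$, use \eqref{eq:model} with $f$ a product of $2g+1$ distinct monic linear factors. For even $r$, use $y^2+y=x^{2g+1}$. Each curve has genus $g$ and a single point at infinity, where $x$ has a double pole \cite[Secs.~6.2 and~6.4]{Stichtenoth}. Theorem~\ref{thm:main} gives the codes, and \eqref{eq:weil} gives the length.
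\end{proof}

\subsection{An Explicit Family}
On some curves an admissible divisor can be written down directly and can be supported at one point.

\begin{example}
\label{ex:one-point}
Let $r$ be odd and prime to $2g+1$. Choose a nonsquare $\varepsilon\in\F_r$ and $\theta\in\F_q$ with $\theta^2=\varepsilon$. On $X:y^2=x^{2g+1}+\varepsilon$, the point $P=(0,\theta)$ satisfies \eqref{eq:P}, and $y-\theta$ has divisor $(2g+1)(P-P_0)$. For $G=mP$, relation \eqref{eq:P} gives
\[
 \sigma G+P-G-P_0\sim(2m-1)(P_0-P).
\]
Thus $mP$ is admissible whenever $2g+1$ divides $2m-1$. By Corollary~\ref{cor:mds}, the one-point code $C_{\cL}(D,(k+g-1)P)$ is MDS for all $1\leq k\leq n$ with $k\equiv2\pmod{2g+1}$.

For instance, take $g=2$, $r=43$, and $\varepsilon=-1$. Since $x\mapsto x^5$ permutes $\F_{43}$, we have $n=44$. The divisor $23P$ gives a $[44,22,23]_{1849}$ code.
\end{example}

\section{Future Work}
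\label{sec:future}
The proof of Lemma~\ref{lem:gap} relies on the involution and on the gap sequence at $P_0$. We do not know whether a similar degree bound holds on suitable nonhyperelliptic curves.

Lang's theorem is used once, to obtain $G_1$, and the divisors for all other dimensions are then explicit. It would be useful to compute $G_1$ efficiently on an arbitrary curve satisfying the hypotheses of Theorem~\ref{thm:main}.

\end{document}
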